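\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\def\ve{\varepsilon}
\def\s{\sigma}

\title{Logarithmic Public Memory in Stochastic Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hansen, Ibsen-Jensen, and Neyman (2025) showed that every finite two-player zero-sum stochastic game has uniform $\ve$-optimal strategies that need no clock, reveal their memory to the opponent, and with high probability visit only $O(\log n)$ memory states in $n$ stages. We give a short proof of this theorem in its full form.

The memory is an integer counter. It rises with probability proportional to the stage payoff, and falls with probability proportional to the discounted value of the new state. Near-optimality follows by applying one formula for the counter's drift to two functions, and the memory bounds follow from a union bound. The only results we import are Shapley's equation and the polynomial rate of convergence of the discounted values.
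\end{abstract}

\section{Introduction}

How much must a player remember in order to play well in a game of unknown length? In a stochastic game~\cite{sha53} with a fixed discount rate, the current state is all he needs. If a single strategy is to be near-optimal for all long horizons, he may also have to keep track of the past. This paper gives a simple account of why logarithmically many memory states suffice, even when the opponent can see them.

\subsection*{The Role of Memory in Long Games}

The need for memory first appeared in Gillette's Big Match~\cite{gil57}. Blackwell and Ferguson~\cite{blafer68} solved that game with a strategy driven by a counter. Mertens and Neyman~\cite{merney81} solved all finite stochastic games. Their player keeps a running total of the differences between payoffs and discounted values, converts the total into a discount rate, and acts optimally for that rate. Compact presentations of their argument are given by Renault~\cite[Section~1.4]{ren19} and Neyman~\cite[Section~4.3]{ney26}. These counters are deterministic, and they can visit a number of values that is linear in the number of stages.

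Hansen, Ibsen-Jensen, and Neyman~\cite{hin25} reduced this number to $O(\log n)$. They confine the counter to a geometric grid and move it at random, much as in approximate counting~\cite{mor78}, so that its expected increment reproduces the Mertens--Neyman increment. They also show that bounded public memory is not enough in the Big Match.

Their proof of the upper bound is the only one we know of. It follows the Mertens--Neyman analysis. It bounds the derivative of the discounted value and that of the discount rate as a function of the counter, integrates these bounds, and fixes four thresholds. It then establishes a strictly positive drift that outweighs the resulting error terms and limits the time spent at the bottom of the grid.

\subsection*{Contributions of This Paper}

We use a different update rule, which makes those estimates unnecessary.
\begin{itemize}
\item \emph{The payoff and the value act separately.} We do not move the counter according to the sign and size of their difference. The payoff alone drives the upward move, and the value alone drives the downward move. Each move then supplies one term of Shapley's inequality, and there are no error terms to collect.
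\item \emph{No derivatives or integrals are needed.} A single limit, immediate from the rate of convergence of the discounted values, replaces the estimates of their variation.
\item \emph{The memory bounds come from a single step of the counter.} To reach a level, the counter must enter it from the level below, and at each stage this is exponentially unlikely.
\end{itemize}

The framework is inherited. Playing optimally for a varying discount rate, correcting the discounted value to obtain a submartingale, and telescoping the counter are ideas of~\cite{merney81}. The random counter on a geometric grid is from~\cite{hin25}. Up to constant factors, our discount rates and correction term are the functions $1/(s\ln^2 s)$ and $1/\ln s$ used there, evaluated on such a grid.

\section{The Stochastic Game Model and Memory-Based Strategies}

\subsection{Stochastic games}

A stochastic game $\Gamma=(Z,I,J,r,p)$ has finite sets $Z$ of states and $I,J$ of actions, a payoff function $r:Z\times I\times J\to\mathbb R$, and a transition function $p:Z\times I\times J\to\Delta(Z)$. At stage $t$, in state $z_t$, Players~1 and~2 simultaneously choose $i_t\in I$ and $j_t\in J$. Player~2 pays $r_t=r(z_t,i_t,j_t)$ to Player~1, and $z_{t+1}$ is drawn from $p(z_t,i_t,j_t)$. States and past actions are observed by both players. We write $\overline r_n=\frac1n\sum_{t=1}^n r_t$.

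For $\lambda\in(0,1)$, let $v_\lambda\in\mathbb R^Z$ be the value of the game with payoff $\sum_{t\ge1}\lambda(1-\lambda)^{t-1}r_t$. We use two classical facts.

\paragraph{Shapley's inequality~\cite{sha53}.} For every $\lambda\in(0,1)$ there is a map $x_\lambda:Z\to\Delta(I)$ such that, for all $z\in Z$ and $j\in J$,
\begin{equation}\label{shapley}
\sum_{i\in I}x_\lambda(z)[i]\Big(\lambda r(z,i,j)+(1-\lambda)\sum_{z'\in Z}p(z,i,j)[z']\,v_\lambda(z')\Big)\ge v_\lambda(z).
\end{equation}

\paragraph{The Bewley--Kohlberg rate~\cite{bewkoh76}.} Near $0$, the function $v_\lambda$ is a convergent power series in a fractional power of $\lambda$. In particular, there are $v\in\mathbb R^Z$ and $\beta>0$ such that
\begin{equation}\label{rate}
\max_{z\in Z}|v_\lambda(z)-v(z)|=O(\lambda^\beta)\qquad\text{as }\lambda\to0.
\end{equation}

The limit $v$ is the value of $\Gamma$~\cite{merney81}. The proof below does not use this fact.

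\subsection{Memory-based strategies}

A \emph{memory process} is a random sequence $m_1=0,m_2,m_3,\dots$ of nonnegative integers in which the law of $m_{t+1}$, given the past, is determined by $t$, $m_t$, and $(z_t,i_t,j_t,z_{t+1})$.\footnote{As in the construction of~\cite{hin25}, the update may read the stage payoff, and hence $z_t$. As noted there, one can instead store $z_t$ in the memory. Number the states $0,\dots,|Z|-1$, with $z_1=0$, and use the memory $|Z|m_t+z_t$. Theorem~\ref{main} then holds with $|Z|(K_\ve+2)$ in place of $K_\ve$.}
An \emph{$(m_t)$-based strategy} of Player~1 draws $i_t$ from a law determined by $(t,z_t,m_t)$. The updating is \emph{stationary}, and the action selection is \emph{time-independent}, if the respective law does not involve $t$.

The memory is \emph{public}: a strategy $\tau$ of Player~2 may choose the law of $j_t$ as any function of
\[
\overline m_t=(z_1,m_1,i_1,j_1,\dots,z_t,m_t).
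\]
We call such a strategy \emph{$(\overline m_t)$-based}. Probability and expectation under a strategy pair are written $P_{\s,\tau}$ and $E_{\s,\tau}$.

\section{The main result}

\begin{thm}[{\cite[Theorem~1]{hin25}}]\label{main}
For every stochastic game and every $\ve>0$ there are a memory process $(m_t)$ with stationary updating, an $(m_t)$-based strategy $\s$ of Player~1 with time-independent action selection, and constants $K_\ve=O(1/\ve)$ and $n_\ve>0$ such that every $(\overline m_t)$-based strategy $\tau$ of Player~2 satisfies:
\begin{enumerate}
\item[(a)] $E_{\s,\tau}\overline r_n\ge v(z_1)-\ve$ for all $n\ge n_\ve$;
\item[(b)] $P_{\s,\tau}\big(\max_{t\le n}m_t\ge K_\ve\ln n\big)\le n^{-2}$ for all $n\ge1$;
\item[(c)] $\limsup_{n\to\infty}\big(\max_{t\le n}m_t\big)/\ln n\le K_\ve$, $P_{\s,\tau}$-almost surely;
\item[(d)] $P_{\s,\tau}\big(\exists n:\ m_n>n_\ve+K_\ve\ln n\big)<\ve$.
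\end{enumerate}
\end{thm}

For payoffs in $[0,1]$ and $\ve\le1$, we obtain $K_\ve=15/\ve$, and we prove (d) without the summand $n_\ve$. As in~\cite{hin25}, a clock turns the memory bound into one that always holds.

\begin{cor}\label{clock}
If the updating may depend on the stage number, then {\rm(a)} can be achieved with time-independent action selection and with $m_n\le K'_\ve\ln n$ for all $n\ge1$, where $K'_\ve=O(1/\ve)$.
\end{cor}

\section{The proof of the main result}

After an affine change of payoffs and a corresponding decrease of $\ve$, we may assume that $0\le r\le1$ and $\ve\le1$. Then $v_\lambda$ and $v$ also take values in $[0,1]$.

\medskip\noindent\textbf{The parameters:}
Put $\delta=\ve/5$ and $q=e^{-\delta}$. For integers $k\ge1$, let
\[
\lambda_k=\frac{q^k}{k^2},\qquad w_k(z)=v_{\lambda_k}(z)-\frac1k .
\]
By~\eqref{rate}, $v_{\lambda_k}\to v$ exponentially fast in $k$. Hence $w_k\to v$, and $k^2(w_{k+1}-w_k)$ and $k^2(w_k-w_{k-1})$ both tend to $1$ at every state. Since $q<1$, we can fix an integer $N\ge3$ such that $q^{N-2}\le\delta$, $w_N\ge v-\delta$, and
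\begin{equation}\label{gaps}
w_{k+1}-w_k\ge\frac{q}{k^2},\qquad w_k-w_{k-1}\le\frac{1}{qk^2}\qquad\text{for all }k\ge N,
\end{equation}
where inequalities between vectors hold at every state. Set $K_\ve=3/\delta$ and $n_\ve=2/(\delta\lambda_N)$.

\medskip\noindent\textbf{The memory process and the strategy:}
Player~1 keeps a counter $k_t\ge N$, starting at $k_1=N$. His memory state is $m_t=k_t-N$. At stage $t$, with $k=k_t$, the strategy $\s$ plays the mixed action $x_{\lambda_k}(z_t)$. Once $z_{t+1}$ is observed, let
\[
y_t=v_{\lambda_k}(z_{t+1}),\qquad c_t=y_t\,1_{\{k>N\}},
\]
and draw
\[
k_{t+1}=
\begin{cases}
k+1&\text{with probability }q^{k-1}r_t,\\
k-1&\text{with probability }q^{k+1}c_t,\\
k&\text{otherwise.}
\end{cases}
\]
The first two probabilities are nonnegative and sum to at most $2\delta<1$. The counter never falls below $N$, because $c_t=0$ there. Neither the action selection nor the update uses the stage number.

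\begin{tcolorbox}[title=What the Two Moves Do]
Shapley's inequality concerns $y_t+\lambda_kr_t-\lambda_ky_t$, while the change of state delivers only $y_t$. The counter supplies the other two terms. One step changes $w_k$ by about $1/k^2$, so in expectation the upward move earns at least $\lambda_kr_t$ and the downward move costs at most $\lambda_ky_t$. Since the counter cannot fall further than it has risen, the payoffs that push it up must keep pace with the values that pull it down.
\end{tcolorbox}

Fix an $(\overline m_t)$-based strategy $\tau$, and write $P$ and $E$ for $P_{\s,\tau}$ and $E_{\s,\tau}$.

\medskip\noindent\textbf{Bounding memory usage:}

\begin{lem}\label{memory}
For every $n\ge2$, \ $P\big(\max_{t\le n}m_t\ge K_\ve\ln n\big)\le\delta n^{-2}$.
\end{lem}

\begin{proof}
Let $\ell=\lceil K_\ve\ln n\rceil\ge1$. On the event in question, the memory moves from $\ell-1$ to $\ell$ at some stage $t<n$. At any given stage, this has probability at most $q^{N+\ell-2}\le\delta q^\ell\le\delta n^{-3}$. Sum over $t$.
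\end{proof}

This proves (b), which is trivial for $n=1$. Part (c) follows by the Borel--Cantelli lemma. Part (d) follows because $m_1=0$ and $\sum_{n\ge2}\delta n^{-2}<\ve$.

\medskip\noindent\textbf{Bounding the payoff from below:}
Let $E_t$ denote expectation given $(\overline m_t,i_t,j_t,z_{t+1})$, that is, just before the counter is updated. For any function $f$ of the counter, and with $k=k_t$, the update rule gives
\begin{equation}\label{drift}
E_tf(k_{t+1})-f(k)=q^{k-1}r_t\big(f(k+1)-f(k)\big)-q^{k+1}c_t\big(f(k)-f(k-1)\big).
\end{equation}
Here $f$ may also depend on $z_{t+1}$. We use~\eqref{drift} twice. All expectations are finite, since $k_t<N+t$.

\begin{lem}\label{payoff}
For every $n\ge1$, \ $\sum_{t=1}^nEr_t\ge q^3\sum_{t=1}^nEc_t$.
\end{lem}

\begin{proof}
With $f(k)=q^{-k}$, formula~\eqref{drift} reads
\[
E_t\,q^{-k_{t+1}}-q^{-k_t}=(1-q)q^{-2}\,(r_t-q^3c_t).
\]
Take expectations and sum over $t\le n$. The left side telescopes to $Eq^{-k_{n+1}}-q^{-N}\ge0$.
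\end{proof}

\begin{lem}\label{value}
For every $n\ge1$, \ $\sum_{t=1}^nEc_t\ge n\,w_N(z_1)-2/\lambda_N$.
\end{lem}

\begin{proof}
Write $k=k_t$, and define
\[
Y_t=w_k(z_t)\in[-1,1],\qquad X_t=\lambda_kr_t+(1-\lambda_k)y_t-\frac1k .
\]
Given $\overline m_t$, which determines $k$ and $z_t$, the action $i_t$ has law $x_{\lambda_k}(z_t)$ and is independent of $j_t$. So~\eqref{shapley} gives $EX_t\ge EY_t$.

Apply~\eqref{drift} with $f(k)=w_k(z_{t+1})$. By~\eqref{gaps}, and since $r_t,c_t\ge0$,
\[
E_tY_{t+1}\;\ge\;y_t-\frac1k+\lambda_kr_t-\lambda_kc_t\;=\;X_t+\lambda_N(y_t-c_t),
\]
where the equality uses that $y_t=c_t$ unless $k=N$. Taking expectations,
\begin{equation}\label{monotone}
EY_{t+1}-EY_t\ge\lambda_NE(y_t-c_t)\ge0 .
\end{equation}
Now $y_t\ge X_t$, because $\lambda_kr_t\le1/k$ and $y_t\ge0$. Hence
\[
Ey_t\ge EX_t\ge EY_t\ge Y_1=w_N(z_1).
\]
Summing~\eqref{monotone} gives $\sum_{t=1}^nE(y_t-c_t)\le2/\lambda_N$, and the lemma follows.
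\end{proof}

For $n\ge n_\ve$, Lemmas~\ref{payoff} and~\ref{value}, together with $q^3\ge1-3\delta$, give
\[
E\,\overline r_n\;\ge\;q^3\Big(w_N(z_1)-\frac{2}{n\lambda_N}\Big)\;\ge\;q^3\big(v(z_1)-2\delta\big)\;\ge\;v(z_1)-5\delta\;=\;v(z_1)-\ve .
\]
This is (a), and Theorem~\ref{main} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{clock}]
Take the strategy above for $\ve/2$, and put $K'_\ve=K_{\ve/2}$. Cancel any upward move that would result in $m_{t+1}>K'_\ve\ln(t+1)$. The memory bound then always holds. Against any $\tau$, couple the original and modified plays so that they agree until the first cancellation. By Lemma~\ref{memory}, the probability that a cancellation ever occurs is less than $\ve/2$. Since $0\le\overline r_n\le1$, the modification lowers $E\,\overline r_n$ by at most $\ve/2$.
\end{proof}

\section{Concluding Remarks and Open Problems}

Applied to each player in turn, the proof shows that both can guarantee $v$ up to $\ve$ in all sufficiently long games. It therefore also proves the existence of the uniform value, first established in~\cite{merney81}.

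The rate~\eqref{rate} was used only to obtain $k^2\big(v_{\lambda_k}(z)-v(z)\big)\to0$. Since $|\ln\lambda_k|\ge\delta k$, the much slower rate $o\big((\ln\lambda)^{-2}\big)$ would have been enough.

Our argument does not settle the questions raised in~\cite{hin25}. Among them are whether the order $\log n$ is optimal for public memory, and whether a strategy with this much public memory can also be $\ve$-optimal for the payoff $\liminf_n\overline r_n$.

\end{document}
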